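\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Mean convex exhaustion]{Mean convex exhaustion in all dimensions and complements in aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

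\begin{abstract}
Let $M^n$, $n\geq3$, be a closed aspherical manifold and $S\subset M$ a closed subset. We show that if $M\setminus S$ carries a complete metric with positive scalar curvature, then the finite indices in $\pi_1(M)$ of the subgroups carried by the components of any neighborhood of $S$ have greatest common divisor one. For incompressible submanifolds of codimension at least three, this condition is also sufficient. In particular, the theorem of Chen, Chu and Zhu on complements of incompressible aspherical submanifolds holds in every dimension, together with its rigidity statement. The obstruction combines the recent codimension-two width theorem of OpenAI with a mean convex exhaustion of complete manifolds with positive scalar curvature, which we construct in all dimensions by smoothing singular $\mu$-bubbles.
\end{abstract}

\maketitle

\section{Introduction}

The aspherical conjecture predicts that a closed manifold with contractible universal cover carries no metric with positive scalar curvature. It was proved by Gromov and Lawson \cite{GL83} in dimension three, by Chodosh and Li \cite{CL24} in dimensions four and five, and independently by Gromov \cite{Gro20} in dimension five. Two recent preprints of OpenAI settle it in all dimensions. The first \cite[Theorem 1.1]{OAI26a} shows that a closed connected oriented manifold with positive scalar curvature is rationally inessential, that is, its fundamental class vanishes in the rational homology of its fundamental group. The second proves Gromov's width conjecture.

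\begin{theorem}[{\cite[Theorem 1.1]{OAI26b}}]\label{Thm: width}
For every $m\geq4$ there is a constant $C_m$ with the following property. Every complete connected Riemannian $m$-manifold without boundary and with scalar curvature $R\geq1$ has a continuous map to a simplicial complex of dimension at most $m-2$ whose fibers have diameter at most $C_m$.
\end{theorem}

Neither result applies directly to a non-compact manifold whose scalar curvature decays at infinity. For such manifolds Chen, Chu and Zhu raised the following problem.

\begin{question}[{\cite[Questions 1.3 and 1.4]{CCZ25}}]\label{Que}
Let $M^n$ be closed and aspherical. Which closed subsets $S$ have the property that $M\setminus S$ carries no complete metric with positive scalar curvature? Is this so whenever $S$ is a disjoint union of incompressible closed aspherical submanifolds?
\end{question}

Here incompressible means $\pi_1$-injective. The pair $(\T^n,\T^k)$ was treated in \cite{GL83}, and certain complements in Schoen--Yau--Schick manifolds of dimension at most seven in \cite{SWWZ24}. For general $M$, punctures were treated in \cite{CCZ23} when $n\leq5$. The second question was answered in \cite{CCZ25} for $n=3,4$, and for $n=5$ provided that some component of $S$ has codimension one or two.

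We show that in every dimension there is an obstruction given by a single integer.

\begin{definition}
Let $Q$ be a connected manifold and $A\subset Q$ an open subset with components $A_i$. Let $k_i$ be the index of the image of $\pi_1(A_i)$ in $\pi_1(Q)$, and set
\[
\ind(A)=\gcd\{k_i: k_i<\infty\},
\]
where $\gcd\emptyset=0$. Note that $\ind(A')$ divides $\ind(A)$ when $A\subset A'$. For a compact subset $S\subset Q$, let $\ind(S)\geq0$ be the generator of $\bigcap_U\ind(U)\Z$, where $U$ runs over the open neighborhoods of $S$.
\end{definition}

Thus $\ind(S)\neq1$ means that $\ind(U)\neq1$ for some neighborhood $U$. If $S$ is a submanifold or a subcomplex, then $\ind(S)$ is the same greatest common divisor taken over the components of $S$. If $S$ is moreover connected, then $\ind(S)\neq1$ says only that $\pi_1(S)\to\pi_1(M)$ is not onto.

\begin{theorem}\label{Thm: main}
Let $M^n$, $n\geq3$, be a closed connected aspherical manifold and $S\subset M$ a closed subset with $\ind(S)\neq1$. Then $M\setminus S$ carries no complete metric with positive scalar curvature.

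Suppose in addition that $S\neq\emptyset$ and that $M\setminus S$ is connected and has a complete metric $g$ with nonnegative scalar curvature. Then $g$ is flat, and $M\setminus S$ is incompressible and finitely covered by a flat cylinder $\T^{n-1}\times\R$.
\end{theorem}

No regularity, incompressibility or asphericity is required of $S$. As a consequence we answer the second part of Question \ref{Que} completely.

\begin{theorem}\label{Thm: aspherical}
Let $M^n$, $n\geq3$, be a closed connected aspherical manifold, and let $S\neq\emptyset$ be a finite disjoint union of incompressible closed aspherical submanifolds of positive codimension. Then no component of $M\setminus S$ carries a complete metric with positive scalar curvature. If $M\setminus S$ has a complete metric with nonnegative scalar curvature, then this metric is flat, every component of $S$ is a hypersurface, and in some finite cover of $M$ all components of the preimage of $M\setminus S$ are cylinders $\T^{n-1}\times\R$.
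\end{theorem}

The condition on the index cannot be improved. It is the only obstruction for incompressible submanifolds of codimension at least three.

\begin{theorem}\label{Thm: sharp}
Let $M^n$, $n\geq3$, be a closed connected aspherical manifold, and let $S$ be a finite disjoint union of incompressible closed submanifolds of codimension at least three. The following are equivalent:
\begin{enumerate}
\item $M\setminus S$ carries a complete metric with positive scalar curvature;
\item $M\setminus S$ carries a complete metric with uniformly positive scalar curvature;
\item $\ind(S)=1$.
\end{enumerate}
\end{theorem}

For example, every finitely presented group is the fundamental group of a closed $4$-manifold. By general position, $\T^9$ therefore contains disjoint incompressible connected $4$-manifolds $S_2$ and $S_3$ of index $2$ and $3$. Neither $\T^9\setminus S_2$ nor $\T^9\setminus S_3$ carries a complete metric with positive scalar curvature, while $\T^9\setminus(S_2\cup S_3)$ does.

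The geometric input for these theorems is the following exhaustion result.

\begin{proposition}\label{Prop: exhaustion}
Let $(X^n,g)$, $n\geq3$, be a complete connected non-compact manifold with positive scalar curvature. Every compact set $K_0\subset X$ lies in the interior of a compact smooth domain $K$ on which $g$ is conformal to a metric with positive scalar curvature and strictly mean convex boundary. In particular, the double $DK$ has a metric with positive scalar curvature.
\end{proposition}

For orientable $X$ and $n\leq7$ this is due to Chen \cite[Proposition 1.11]{Che26}, who adapted an argument of Wang and Zhu \cite{WZ26a}. Our contribution is to allow singular $\mu$-bubbles. Wang and Zhu \cite{WZ26b} have removed the dimension restriction from their own theorem, which assumes a quadratic lower bound on the scalar curvature; we do not use that work.

Proposition \ref{Prop: exhaustion} also proves Gromov's non-compact domination conjecture \cite{Gro23} in all dimensions, for maps that are locally constant at infinity.

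\begin{corollary}\label{Cor: domination}
Let $Y^n$, $n\geq3$, be an oriented connected manifold with a complete metric of positive scalar curvature, and let $N^n$ be closed, connected and oriented. If $f:Y\to N$ is locally constant outside a compact set, then some closed oriented manifold with positive scalar curvature maps to $N$ with degree $\deg f$.
\end{corollary}

With \cite{OAI26a}, it follows that $M\#X$ has no complete metric with positive scalar curvature when $M^n$ is closed and aspherical and $X^n$ is arbitrary. For $n\leq5$ this was proved in \cite{CCZ23}.

\begin{remark}
We use Theorem \ref{Thm: width}, which is at present a preprint, as a black box. It enters only through Proposition \ref{Prop: index}. Proposition \ref{Prop: exhaustion}, Corollary \ref{Cor: domination} and the implication $(3)\Rightarrow(2)$ of Theorem \ref{Thm: sharp} are independent of \cite{OAI26a,OAI26b}.

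We do not decide the first part of Question \ref{Que} for general subsets of index one, and some further hypothesis is needed for the converse in Theorem \ref{Thm: sharp}. Indeed, a Heegaard spine of an aspherical $3$-manifold has index one, but its complement is an open handlebody of genus at least two, which has no complete metric with positive scalar curvature by You and Zhang \cite{YZ26}.
\end{remark}

\subsection{Outline of the proof}

\subsubsection{The previous strategies}
The proof in \cite{CCZ25} descends to a submanifold of codimension two in the universal cover and fills it by chains of bounded size. The required diameter bound holds only for curves and surfaces.

The method of \cite{WZ26a,Che26} uses a single $\mu$-bubble $E$ surrounding $K_0$. Its boundary need not be mean convex. However, the minimizing property of $E$ controls the negative part of the mean curvature in the conformal Robin form, and a conformal change then corrects the boundary. This needs $\de E$ to be smooth. For $n\leq7$, the case $\ind(S)=0$ of the non-existence statement can already be deduced from \cite{Che26} and \cite{OAI26a}; see Remark \ref{Rem: rational}.

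\subsubsection{The new ingredients}
For $n\geq8$ we replace $\de E$ by a level set of $d+w$, where $d$ is the distance to $\de E$ and $w$ is a small Riesz-type potential centered on the nearly singular points. Near these points the level set has large positive mean curvature in the barrier sense, so it can be smoothed. Elsewhere it is $C^1$-close to $\de E$. The large mean curvature pays for the part of the boundary on which the minimizing property is lost.

When $\ind(S)>1$, the fundamental class of $M$ relative to the covers associated with $S$ is torsion, and rational inessentiality does not see it. Instead we apply Theorem \ref{Thm: width} in dimension $2n$, to a twisted product of $DK$ with a greatly enlarged copy of the universal cover of $M$. The twisting makes all essential loops long. We can then push the twisted product of $K$ off a graph carrying the whole fundamental group, and a degree count writes $1$ as an integral combination of the indices.

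\medskip

Section \ref{Sec: exhaustion} contains the proofs of Proposition \ref{Prop: exhaustion} and Corollary \ref{Cor: domination}. Theorems \ref{Thm: main}, \ref{Thm: aspherical} and \ref{Thm: sharp} are proved in Sections \ref{Sec: main}, \ref{Sec: aspherical} and \ref{Sec: sharp}, respectively.

\section{Mean convex exhaustion}\label{Sec: exhaustion}

Let $(X,g)$ and $K_0$ be as in Proposition \ref{Prop: exhaustion}. Mean curvature is taken with respect to the outer normal, so that Euclidean balls have $H>0$. For a tangent hyperplane $\Pi$, we write $\Delta_\Pi f$ for the trace of $\nabla^2f$ over $\Pi$, and $\nabla_\Pi f$ for the projection of $\nabla f$ to $\Pi$.

\subsection{The $\mu$-bubble}
Take a smooth proper function $\rho:X\to[0,\infty)$ with $|\nabla\rho|\leq1$, and a regular value $a$ with $K_0\subset\{\rho<a\}$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,a+1]$ and $\zeta=1$ on $[a+2,\infty)$. For a large regular value $L$, the function $h_+=2\zeta(\rho)/(L-\rho)$ satisfies
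\begin{equation}\label{eq: h}
R+h_+^2-2|\nabla h_+|>0\quad\text{on }\{\rho<L\}.
\end{equation}
Indeed, $2|\nabla h_+|\leq h_+^2$ where $\rho\geq a+2$, and $|\nabla h_+|=O(1/L)$ on the compact set $\{\rho\leq a+2\}$.

Put $\Omega_0=\{\rho\leq a\}$ and $\Omega=\{\rho\leq L'\}$, where $L'<L$ is so close to $L$ that it is a regular value and $h_+>|H|$ on $\de\Omega$. Choose a smooth function $h_-\geq0$ supported in $\{\rho<a+1\}$ with $h_->|H|$ on $\de\Omega_0$, and set $h=h_+-h_-$. Let $E$ minimize
\[
\mathcal A(E)=\Per(E)+\int_Eh
\]
among sets of finite perimeter with $\Omega_0\subset E\subset\Omega$. The divergence theorem for $\nabla\rho/|\nabla\rho|$ shows that $E$ contains a neighborhood of $\Omega_0$ and avoids a neighborhood of $\de\Omega$.

We take $E$ open, with $\Sigma=\de E$ equal to the support of its perimeter measure, and use the following standard facts (see \cite[Part III]{Mag12} and \cite[Chapter 7]{Sim83}).
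\begin{itemize}
\item[(a)] Outside a closed set of Hausdorff dimension at most $n-8$, which is empty if $n\leq7$, the set $\Sigma$ is a smooth hypersurface with $H=-h$. The same dimension bound holds for perimeter minimizers in $\R^n$.
\item[(b)] If $x_j\in\Sigma$ and $r_j\to0$, then the rescalings of $E$ by $r_j^{-1}$ about $x_j$ subconverge to a perimeter minimizer in $\R^n$. The boundaries converge locally in Hausdorff distance, and smoothly with multiplicity one near regular points of the limit.
\item[(c)] A point at which $\Sigma$ is touched by a ball contained in $E$ is regular, because a minimizing cone lying in a half-space is a hyperplane.
\end{itemize}

Adding a small multiple of a cutoff function to $h_+$ and using \eqref{eq: h}, we fix a smooth function $b\geq0$ on $\Omega$, vanishing near $\Omega_0$, such that
\begin{equation}\label{eq: b}
b>h_+\ \text{ on }\Sigma,\qquad R+2hb-b^2-2|\nabla b|>0\ \text{ on }\Omega.
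\end{equation}
We set $\mu=2\max_\Omega b$.

The next lemma takes the place of the calibration used in \cite{WZ26a,Che26}.

\begin{lemma}\label{Lem: trace}
Let $D\subset\overline E$ be a compact smooth domain, and let $\psi\geq0$ be a smooth function on $D$ vanishing on $D\cap\Omega_0$. Then
\[
\int_{\de D\cap\Sigma}\psi-\int_{\de D\setminus\Sigma}\psi\leq\int_D\big(|\nabla\psi|-h\psi\big).
\]
\end{lemma}

\begin{proof}
For almost every $\tau>0$, the set $F=\{\psi>\tau\}\subset D$ has finite perimeter, and its reduced boundary agrees up to a null set with $\{\psi=\tau\}\cup(\de D\cap F)$. Since $F\subset E$ up to a null set,
\[
\Per(E\setminus F)=\Per(E)+\Per(F)-2\mathcal H^{n-1}(\de^*F\cap\Sigma).
\]
The inequality $\mathcal A(E\setminus F)\geq\mathcal A(E)$ therefore gives
\[
2\mathcal H^{n-1}(\de D\cap\Sigma\cap F)+\int_Fh\leq\mathcal H^{n-1}(\{\psi=\tau\})+\mathcal H^{n-1}(\de D\cap F).
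\]
Integrate in $\tau$ and use the coarea formula.
\end{proof}

\subsection{A potential for the singular set}
From now on $s>0$ is a small parameter. Constants $C$ do not depend on $s$, and $o(1)$ denotes a quantity tending to zero uniformly as $s\to0$.

Let $d$ be the signed distance to $\Sigma$, positive in $E$. Call $x\in\Sigma$ \emph{$s$-regular} if $d$ is smooth with $|\nabla^2d|\leq1/s$ on $B_s(x)$. Let $Z_s$ be the set of the remaining points of $\Sigma$; it increases with $s$. Write $N_r=\{\dist(\cdot,Z_s)<r\}$. Considering a nearest point of $\Sigma$, we see that
\begin{equation}\label{eq: good}
d\text{ is smooth and }|\nabla^2d|\leq1/s\ \text{ at every point of }\{|d|<s\}\setminus N_s.
\end{equation}

The following estimate is a weak form of the quantitative stratification of Cheeger and Naber \cite{CN13}. We include its short proof.

\begin{lemma}\label{Lem: packing}
Let $n\geq8$. An $s$-separated subset of $Z_s$ has at most $C(r/s)^{n-7}$ points in any ball of radius $r\geq s$.
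\end{lemma}

\begin{proof}
Put $\beta=n-7$. We claim that there are $\eta\in(0,1)$ and $r_0>0$ such that, for all $x\in\Sigma$ and $r\leq r_0$, the set $Z_{\eta r}\cap B_r(x)$ is covered by finitely many balls centered on $\Sigma$ whose radii satisfy $r_i\geq\eta r$ and $\sum r_i^\beta\leq r^\beta/2$.

Otherwise take counterexamples $(x_j,r_j,\eta_j)$ with $r_j,\eta_j\to0$, and pass to a limit as in (b). By (a), the singular points of the limit in $\overline B_1$ are covered by finitely many balls $B_{\sigma_i}(p_i)$ centered at singular points, with $\sum(2\sigma_i)^\beta\leq1/2$. Approximate the $p_i$ by points of the rescaled boundaries, and take the balls of radii $2\sigma_i$ about these points. For large $j$ they must miss some $y_j\in Z_{\eta_jr_j}\cap B_{r_j}(x_j)$. After rescaling, the $y_j$ subconverge to a regular point of the limit. By smooth convergence, $y_j$ is then $\sigma r_j$-regular for a fixed $\sigma>0$. This contradiction proves the claim.

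Now start from $B_r(x)$ with $x\in\Sigma$ and $s\leq r\leq r_0$, and repeatedly replace each ball of radius greater than $s/\eta$ by the balls given by the claim. Radii shrink by a definite factor at each step, and the sum of their $\beta$-th powers does not increase. We end with a cover of $Z_s\cap B_r(x)$ by at most $(r/s)^\beta$ balls with radii in $[s,s/\eta]$. Each contains a bounded number of $s$-separated points. The case of general balls follows from the compactness of $\Sigma$.
\end{proof}

\begin{lemma}\label{Lem: potential}
For small $s$ there is a smooth function $w$ on $X$ such that, for all tangent hyperplanes $\Pi$,
\[
0\leq w\leq Cs^2,\qquad|\nabla w|\leq Cs,\qquad\Delta_\Pi w\leq Cs^4\quad\text{on }X,
\]
and
\[
\Delta_\Pi w\leq-\big(\max_\Omega h_++\mu+1\big)\quad\text{on }N_{3s}.
\]
\end{lemma}

\begin{proof}
If $n\leq7$, then $Z_s$ is empty for small $s$ and we take $w=0$. Let $n\geq8$. For $z\in\Sigma$ write $r_z=\dist(z,\cdot)$ and $q_z=r_z^2/2$. Fix $\iota>0$ so that, for all $z\in\Sigma$, the function $q_z$ is smooth with $\Delta_\Pi q_z\geq n-2$ on $B_{3\iota}(z)$. Set $\alpha=n-5$ and
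\[
G_z=s^{\alpha+2}(s^2+r_z^2)^{-\alpha/2}.
\]
On $B_{3\iota}(z)$ we have
\[
\Delta_\Pi G_z=-\frac{\alpha s^{\alpha+2}}{(s^2+r_z^2)^{\alpha/2+1}}\left(\Delta_\Pi q_z-(\alpha+2)\frac{|\nabla_\Pi q_z|^2}{s^2+r_z^2}\right),
\]
and the last factor is at least $(n-2)-(n-3)=1$. Hence $\Delta_\Pi G_z\leq0$ there, and $\Delta_\Pi G_z\leq-c$ on $B_{4s}(z)$, where $c=c(n)>0$.

Let $\theta$ be a fixed cutoff function equal to $1$ on $[0,\iota]$ and to $0$ on $[2\iota,\infty)$. Define $w=\Lambda\sum_z\theta(r_z)G_z$, where $z$ runs over a maximal $s$-separated subset of $Z_s$ and $\Lambda$ is a constant. Summing over dyadic annuli with Lemma \ref{Lem: packing} gives
\[
w+s|\nabla w|\leq C\Lambda s^2\sum_{j\geq0}2^{j(n-7-\alpha)}\leq C\Lambda s^2.
\]
There are at most $Cs^{7-n}$ terms, and each has $C^2$-norm at most $Cs^{\alpha+2}$ where $r_z\geq\iota$. So the cutoffs contribute at most $C\Lambda s^4$ to $\Delta_\Pi w$. Finally, every point of $N_{3s}$ lies in one of the balls $B_{4s}(z)$. A sufficiently large $\Lambda$, independent of $s$, gives the last inequality.
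\end{proof}

\subsection{Smoothing}
Set
\[
t=s^{3/2},\qquad k=8n/t,\qquad u=d+w,\qquad T=\{t/2<d<2t\}.
\]
The choice of $t$ ensures that $s^2=o(t)$ and $t=o(s)$.

\begin{lemma}\label{Lem: support}
For each $y\in T$ there is a smooth function $u_y\geq u$ near $y$ with $u_y(y)=u(y)$, such that at $y$ we have $|\nabla u_y|=1+o(1)$ and
\begin{equation}\label{eq: support}
k|\nabla_\Pi u_y|^2-\Delta_\Pi u_y\geq-h_+-\Delta_\Pi w-o(1)\quad\text{for every }\Pi.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\Sigma$ be a point nearest to $y$. It is regular by (c). Take a small hypersurface $\Sigma'\subset X\setminus E$ tangent to $\Sigma$ at $x$, whose principal curvatures at $x$ are those of $\Sigma$ decreased by $s$. The segment from $x$ to $y$ contains no focal point of $\Sigma$ before $y$, and hence no focal point of $\Sigma'$ at all. The normal exponential map of $\Sigma'$ therefore defines a smooth function $d'$ near the segment, with $|\nabla d'|=1$, $d'(y)=d(y)$ and $d'\geq d$ near $y$. Since $\Delta d'(x)=h(x)+(n-1)s$, the Riccati equation gives, at $y$,
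\[
\Delta d'\leq h_++o(1),\qquad\nabla^2d'\leq\frac2d\,g\leq\frac4t\,g.
\]

The Hessian $\nabla^2d'$ annihilates $\nabla d'$, and its eigenvalues on the orthogonal complement of $\nabla d'$ are at least $\Delta d'-4n/t$. Let $e$ be a unit normal of $\Pi$ and put $\eta=|\nabla_\Pi d'|^2=1-\langle e,\nabla d'\rangle^2$. Then
\[
\Delta_\Pi d'=\Delta d'-\nabla^2d'(e,e)\leq(1-\eta)\Delta d'+\frac{4n\eta}t\leq h_++o(1)+\frac{4n\eta}t.
\]
Take $u_y=d'+w$. Since $\eta\leq2|\nabla_\Pi u_y|^2+2|\nabla w|^2$ and $|\nabla w|^2/t=o(1)$, the lemma follows.
\end{proof}

We now round off the corners of a level set of $u$. The idea of smoothing an inner parallel set of a singular mean convex domain is Gromov's \cite{Gro14}. We carry it out with Richberg's regularized maximum construction.

\begin{lemma}\label{Lem: smoothing}
For small $s$ there are a compact smooth domain $K\subset E$ containing $\Omega_0$, a partition $\de K=\de_0\sqcup\de_1$ into measurable sets, and a diffeomorphism $\Phi$ of $X$ such that:
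\begin{enumerate}
\item $H\geq-b$ on $\de_0$, and $H\geq\mu$ on $\de_1$;
\item $\Phi(K)\subset\overline E$ and $\Phi(\de_0)\subset\Sigma$;
\item $\Phi$ is the identity near $\Omega_0$, and $\Phi\to\mathrm{id}$ in $C^1$ as $s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1. Regularization.} Call a smooth function $f$ \emph{admissible} at a point if $\Delta_\Pi f>\mu|\nabla f|$ there for all $\Pi$. This is an open condition. Put $v=e^{-ku}$ and $v_y=e^{-ku_y}$, so that $v_y\leq v$ with equality at $y$. We have
\[
\Delta_\Pi v_y=kv_y\big(k|\nabla_\Pi u_y|^2-\Delta_\Pi u_y\big),\qquad|\nabla v_y|=kv_y|\nabla u_y|.
\]
By Lemmas \ref{Lem: potential} and \ref{Lem: support}, $v_y$ is admissible at $y$ for every $y$ in $O=T\cap N_{3s}$. In particular $v$ is admissible at each point of $O$ near which it is smooth.

Consider the compact set $A=\{3t/4\leq d\leq3t/2\}\cap\overline{N_{2s}}\subset O$. For $y\in A$, and small $\ve,\delta>0$ depending on $y$, the function
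\[
f_y=v_y+\ve\big(\delta^2/2-\dist(y,\cdot)^2\big)
\]
is admissible on $\overline{B_\delta(y)}\subset O$. It is larger than $v$ at $y$, smaller than $v$ on $\de B_\delta(y)$, and at most $v+\ve\delta^2$. Choose finitely many such functions $f_1,\dots,f_m$ so that the open sets $\{f_i>v\}$ cover $A$, and put $f_0=v$.

Let $\mathcal M$ be the convolution of the maximum function with a product of even bump functions of small support and unit integral. It is smooth, convex, nondecreasing in each variable and not less than the maximum. Moreover $\sum_i\de_i\mathcal M=1$, and any variable lying below the largest one by more than the width of the bump can be omitted \cite[Lemma I.5.18]{Dem}. Define
\[
\tilde v=\mathcal M(f_0,f_1,\dots,f_m),
\]
using at each point only the functions defined there. If the bump is narrow enough, then $f_i$ can be omitted near the boundary of its ball, and $f_0$ can be omitted near $A$. Consequently $\tilde v\geq v$, with equality outside a compact subset of $O$. The function $\tilde v$ is smooth near $A$ and wherever $v$ is smooth. At such points of $O$ it is admissible, because
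\[
\Delta_\Pi\tilde v\geq\sum_i\de_i\mathcal M\,\Delta_\Pi f_i>\mu\sum_i\de_i\mathcal M\,|\nabla f_i|\geq\mu|\nabla\tilde v|.
\]
We can make $\tilde v-v$ as small as we wish, so we may assume that $\tilde u=-k^{-1}\log\tilde v$ satisfies $u-s^2\leq\tilde u\leq u$.

\medskip\noindent
{\bf Step 2. The domain.} By \eqref{eq: good}, $\tilde u$ is smooth on $T'=\{3t/4<d<3t/2\}$. Choose a regular value $t'\in(t,5t/4)$ of $\tilde u|_{T'}$. Since $|\tilde u-d|\leq Cs^2=o(t)$, the whole level set $\{\tilde u=t'\}$ lies in $T'$. Thus $K=\{\tilde u\geq t'\}$ is a compact smooth domain with $\Omega_0\subset K\subset E$. Put $\de_1=\de K\cap N_{3s}$ and $\de_0=\de K\setminus N_{3s}$, and let $\Pi$ be the tangent space of $\de K$.

On $\de_1$ we have $H=\Delta_\Pi\tilde v/|\nabla\tilde v|>\mu$. Near a point $y\in\de_0$, the function $\tilde u=u$ is smooth and $u_y-u$ has a minimum at $y$. Hence $\nabla_\Pi u_y=0$ at $y$, and \eqref{eq: support} gives
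\[
H=-\frac{\Delta_\Pi u}{|\nabla u|}\geq-\frac{\Delta_\Pi u_y}{|\nabla u_y|}\geq-h_+-o(1).
\]
By \eqref{eq: b}, this is at least $-b$ for small $s$.

\medskip\noindent
{\bf Step 3. The diffeomorphism.} Take a smooth function $0\leq\chi\leq1$ supported in $\{|d|<s\}\setminus\overline{N_s}$, equal to $1$ on $\{|d|\leq s/4\}\setminus N_{3s}$, and with $|\nabla\chi|\leq C/s$. Set
\[
V=-\chi\,(t'-w)\nabla d,\qquad\Phi(y)=\exp_yV(y).
\]
By \eqref{eq: good}, $V$ is smooth with $|V|\leq2t$ and $|\nabla V|\leq C(t/s+s)=o(1)$. So $\Phi$ is a diffeomorphism satisfying (3). For $y\in K$ we have $u(y)\geq t'$, hence $|V(y)|\leq t'-w(y)\leq d(y)$ and $\Phi(y)\in\overline E$. For $y\in\de_0$ both inequalities are equalities, and $\Phi(y)$ is the point of $\Sigma$ nearest to $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: exhaustion}]
By \eqref{eq: b} we can fix $\ve,\delta>0$ such that
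\[
R+2(h-\ve)b-(1+\ve)^2b^2-2(1+\ve)|\nabla b|\geq\delta\quad\text{on }\Omega.
\]
Let $K$ and $\Phi$ be given by Lemma \ref{Lem: smoothing}. Apply Lemma \ref{Lem: trace} to $D=\Phi(K)$ and pull back by $\Phi$. If $s$ is small enough, we obtain
\[
\int_{\de_0}\psi-2\int_{\de_1}\psi\leq\int_K\big((1+\ve)|\nabla\psi|-(h-\ve)\psi\big)
\]
for all smooth $\psi\geq0$ on $K$ vanishing on $\Omega_0$. Take $\psi=b\phi^2$ with $\phi\in C^\infty(K)$. Since $\mu\geq2b$,
\begin{align*}
-2\int_{\de K}H\phi^2&\leq2\int_{\de_0}b\phi^2-4\int_{\de_1}b\phi^2\\
&\leq\int_K\Big(4(1+\ve)b|\phi||\nabla\phi|+2(1+\ve)|\nabla b|\phi^2-2(h-\ve)b\phi^2\Big)\\
&\leq\int_K\big(4|\nabla\phi|^2+(R-\delta)\phi^2\big).
\end{align*}

Let $a_n=4(n-1)/(n-2)>4$. By the trace theorem, the quadratic form
\[
\int_K\big(a_n|\nabla\phi|^2+R\phi^2\big)+2\int_{\de K}(H-\ve')\phi^2
\]
is positive definite for small $\ve'>0$. Its first eigenfunction $\phi>0$ satisfies $-a_n\Delta\phi+R\phi>0$ on $K$ and $\frac{a_n}2\de_\nu\phi+H\phi=\ve'\phi$ on $\de K$. So $\phi^{4/(n-2)}g$ has positive scalar curvature and strictly mean convex boundary. The double of such a manifold has a metric with positive scalar curvature by \cite[Theorem 5.7]{GL80a}.
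\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: domination}]
We may assume that $Y$ is non-compact. Choose $K$ as in Proposition \ref{Prop: exhaustion}, with $f$ locally constant near $\overline{Y\setminus K}$. The finite set $f(\de K)$ lies on an embedded arc in $N$. By the Tietze theorem, $f|_K$ extends to a map $DK\to N$ that sends the second copy of $K$ into this arc. The extension has degree $\deg f$.
\end{proof}

\section{Proof of Theorem \ref{Thm: main}}\label{Sec: main}

Write $\Gamma=\pi_1(M)$ and let $\tilde M$ be the universal cover. We begin with the degree count that produces the index.

\begin{lemma}\label{Lem: degree}
Let $Q$ be a connected manifold, $P\subset Q$ a properly embedded submanifold with boundary of codimension zero, and $G\subset Q$ a finite connected graph with $\pi_1(G)\to\pi_1(Q)$ onto. Suppose that the inclusion $P\to Q$ can be deformed to a map missing $G$ by a homotopy that is stationary outside a compact set. Then $\ind(Q\setminus P)=1$.
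\end{lemma}

\begin{proof}
Extending the homotopy over a collar of $\de P$, we obtain $f:Q\to Q$ with $f(P)\cap G=\emptyset$, homotopic to the identity through a compactly supported homotopy. This homotopy identifies the orientation system of $Q$ with its pullback by $f$. All local degrees below are therefore integers, even if $Q$ is not orientable, and $f$ has degree one.

The compact set $f^{-1}(G)$ meets finitely many components $U_i$ of $Q\setminus P$. Let $Q_i\to Q$ be the cover associated with the image of $\pi_1(U_i)$, and let $k_i$ be its number of sheets. Then $f|_{U_i}$ lifts to $f_i:U_i\to Q_i$. The preimage $G_i\subset Q_i$ of $G$ is connected, because $G$ carries $\pi_1(Q)$. Moreover $f_i^{-1}(G_i)=f^{-1}(G)\cap U_i$ is compact. It follows that $f_i$ has the same local degree $e_i$ over all points of $G_i$. If $k_i=\infty$, then $G_i$ is non-compact, so $f_i$ misses one of its points and $e_i=0$. Computing the degree of $f$ over a point of $G$ gives
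\[
1=\sum_{k_i<\infty}k_ie_i.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop: index}
Let $K\subset M$ be a compact smooth domain, not necessarily connected, whose double has a metric with positive scalar curvature. Then $\ind(M\setminus K)=1$.
\end{proposition}

\begin{proof}
{\bf Step 1. A twisted product.} Give $N=DK$ a metric with $R\geq2$. Choose a metric $g_0$ on $M$ for which the folding map $N\to K\subset M$ is $1$-Lipschitz. Let $\tilde N$ and $\tilde K$ be the $\Gamma$-covers pulled back from $\tilde M$, and write $\tilde M_\lambda=(\tilde M,\lambda^2g_0)$. Using the diagonal actions, define the $2n$-manifolds
\[
Q=(\tilde M\times\tilde M_\lambda)/\Gamma,\qquad P=(\tilde K\times\tilde M_\lambda)/\Gamma,\qquad W=(\tilde N\times\tilde M_\lambda)/\Gamma.
\]
The first projection $Q\to M$ is a bundle with contractible fiber, and $P$ is the preimage of $K$. Hence $\pi_1(Q)=\Gamma$ and $\ind(Q\setminus P)=\ind(M\setminus K)$.

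The manifold $W$ is complete without boundary, and has $R\geq1$ for large $\lambda$. It is the double of $P$, and the folding map $W\to Q$ is $1$-Lipschitz. Apply Theorem \ref{Thm: width} to each component of $W$ and restrict to $P$. We get a continuous map $F$ from $P$ to a complex of dimension at most $2n-2$ whose fibers have diameter at most $C_{2n}$ in $Q$.

\medskip\noindent
{\bf Step 2. Uniform contractibility.} Since $\tilde M$ is contractible and cocompact, there is a function $\Theta$ such that each $r$-ball of $\tilde M$ contracts in the concentric $\Theta(r)$-ball. If $r<\lambda\,\mathrm{inj}(M,g_0)$, then each $r$-ball of $\tilde M_\lambda$ is contractible and disjoint from its nontrivial translates. Its product with $\tilde M$ therefore embeds in $Q$. So for such $r$,
\begin{equation}\label{eq: contract}
\text{each $r$-ball of $Q$ contracts in the concentric $(\Theta(r)+r)$-ball.}
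\end{equation}
In Step 3 we use \eqref{eq: contract} for finitely many radii, which depend only on $n$ and $\Theta$. We fix $\lambda$ large enough for all of them.

\medskip\noindent
{\bf Step 3. Pushing off a graph.} Let $C$ be any finite subcomplex of a triangulation of $P$, and let $G\subset Q$ be a finite connected graph carrying $\pi_1(Q)$. By compactness, after a fine subdivision of the target, the preimages under $F|_C$ of open stars have diameter at most $C_{2n}+1$. They form a finite open cover of $C$ whose nerve $\mathcal N$ has dimension at most $2n-2$. Let $\kappa:C\to\mathcal N$ be given by a subordinate partition of unity.

Send each vertex of $\mathcal N$ to a point of the corresponding open set, and extend over the skeleta by \eqref{eq: contract}. This gives $\psi:\mathcal N\to Q$ such that the images of simplices have bounded diameter and $\psi\kappa$ is at bounded distance from the inclusion. Since $\dim\mathcal N+1<2n$, a small perturbation makes $\psi$ miss $G$. Subdivide $C$ finely and apply \eqref{eq: contract} over the skeleta of $C\times[0,1]$. We obtain a homotopy $h_\tau$ from the inclusion of $C$ to $\psi\kappa$ that moves each point by at most $L$. All these bounds, including $L$, depend only on $n$ and $\Theta$, and not on $C$.

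Now choose $C$ to contain all points of $P$ within distance $L+2$ of $G$. Let $\chi:P\to[0,1]$ be continuous, with $\chi=1$ where $\dist(\cdot,G)\leq L$ and $\chi=0$ where $\dist(\cdot,G)\geq L+1$. Then $x\mapsto h_{\tau\chi(x)}(x)$ extends to a compactly supported deformation of $P$, and its final map misses $G$. Lemma \ref{Lem: degree} gives $\ind(Q\setminus P)=1$.
\end{proof}

\begin{remark}\label{Rem: rational}
The weaker conclusion $\ind(M\setminus K)\neq0$, which suffices for Theorem \ref{Thm: aspherical}, also follows from \cite{OAI26a}. Suppose that the index is zero. We may assume that $M$ is oriented. The covers $M_i$ associated with the components of $M\setminus K$ are non-compact, so $[M]\neq0$ in $H_n(M,\bigsqcup M_i;\mathbb Q)$. The double $DK$ maps to the double mapping cylinder of $M\leftarrow\bigsqcup M_i\to M$, which is aspherical. Relative to the second copy of $M$, the image of $[DK]$ is this nonzero class. So some component of $DK$ is rationally essential.
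\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Put $X=M\setminus S$, and fix an open neighborhood $U$ of $S$ with $\ind(U)\neq1$. Any compact domain $K\supset M\setminus U$ then has $\ind(M\setminus K)\neq1$.

Suppose that $X$ has a complete metric with positive scalar curvature. The compact set $M\setminus U$ meets finitely many components of $X$. Applying Proposition \ref{Prop: exhaustion} to each of them, we find a compact domain $K\supset M\setminus U$ whose double has positive scalar curvature. (If $S=\emptyset$, take $K=M$.) This contradicts Proposition \ref{Prop: index}.

\medskip

For the rigidity statement, let $X$ be connected, let $S\neq\emptyset$, and let $g$ be complete with $R\geq0$. By Kazdan \cite{Kaz82}, either $g$ is Ricci-flat or $X$ has a complete metric with positive scalar curvature. So $g$ is Ricci-flat. Choose a compact connected smooth domain $K$ with $M\setminus U\subset K\subset X$ such that every component of $X\setminus K$ is unbounded for $g$.

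\medskip\noindent
{\bf Step 1. A finite cover of $X$ splits.} Let $U_1$ be a component of $M\setminus K$, and let $q:M'\to M$ be the cover associated with the image of $\pi_1(U_1)$. It has more than one sheet, because $\ind(M\setminus K)\neq1$. The compact domain $\overline U_1$ lifts homeomorphically to a domain $\overline{U_1'}$, and $q^{-1}(U_1)$ has further components. Since $M'$ is connected, some component $K'$ of $q^{-1}(K)$ is adjacent both to $U_1'$ and to another component $U''$ of $q^{-1}(M\setminus K)$.

Let $X'$ be the component of $q^{-1}(X)$ containing $K'$. Each of $X'\cap U_1'$ and $X'\cap U''$ contains a covering of a component of $X\setminus K$, and so is unbounded. They are separated by the compact set $X'\cap\de U_1'$. Hence $X'$ has at least two ends. By the splitting theorem \cite{CG71}, $X'=N\times\R$ with $N$ closed and Ricci-flat.

If $X'\to X$ has at least $j$ sheets, then $\vol B^{X'}_{r+c_j}\geq j\vol B^X_r$ for some constant $c_j$ and all $r$. The volume growth of $X'$ is linear, and that of $X$ is at least linear by the Calabi--Yau estimate. So the covering is finite.

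\medskip\noindent
{\bf Step 2. Flatness.} By \cite{CG71}, the universal cover of $N$ is $N_0\times\R^a$ with $N_0$ compact, and $\pi_1(N)$ is virtually $\Z^a$. The image of $\pi_1(X)$ in the torsion-free group $\Gamma$ is therefore virtually $\Z^{a'}$, with $a'\leq a\leq n-1$. It is thus the fundamental group of a closed flat $a'$-manifold. As $M$ is aspherical, the inclusion $K\to M$ factors through this manifold up to homotopy.

If $a'\leq n-2$, general position deforms $K$ off a graph carrying $\Gamma$, and Lemma \ref{Lem: degree} gives the contradiction $\ind(M\setminus K)=1$. Hence $a'=a=n-1$. So $g$ is flat, and $X$ is finitely covered by $\T^{n-1}\times\R$. The kernel of $\pi_1(X)\to\Gamma$ is finite, and it is trivial because the fundamental group of a complete flat manifold is torsion-free.
\end{proof}

\section{Proof of Theorem \ref{Thm: aspherical}}\label{Sec: aspherical}

\begin{proof}[Proof of Theorem \ref{Thm: aspherical}]
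Let $X$ be a component of $M\setminus S$. We first show that $\ind(M\setminus X)=0$.

\medskip
{\it Case 1. No component of $S$ is a hypersurface.} Then $X=M\setminus S$. The fundamental group of each component of $S$ has cohomological dimension less than $n$, so it has infinite index in $\Gamma$.

\medskip
{\it Case 2. Some component of $S$ is a hypersurface.} Then $X$ is adjacent to a hypersurface of $S$, and contains a boundary component $Y$ of its tubular neighborhood. This $Y$ is two-sided, aspherical and incompressible. It lifts to the cover $\tilde M/\pi_1(Y)$, and the lift is a homotopy equivalence. The lift therefore separates this cover. It is nonzero in homology with $\Z/2$ coefficients, so both sides are non-compact.

It follows that a lift $\tilde Y$ separates $\tilde M$, and that both sides contain points arbitrarily far from $\tilde Y$. Each component of the preimage of $M\setminus Y$ lies on one side, so its stabilizer does not act cocompactly on $\tilde M$ and has infinite index. Thus $M\setminus Y$ is a neighborhood of $M\setminus X$ of index zero.

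\medskip

Theorem \ref{Thm: main}, applied to the closed set $M\setminus X$, shows that $X$ has no complete metric with positive scalar curvature.

Now suppose that $M\setminus S$ has a complete metric with $R\geq0$. By Theorem \ref{Thm: main}, every component $X$ is flat, incompressible and finitely covered by $\T^{n-1}\times\R$. Compactify $X$ by the normal sphere bundles of $S$. The induced compactification of $\T^{n-1}\times\R$ has two boundary components, and each of them carries the whole fundamental group. So the fundamental group of each component of $S$ contains $\Z^{n-1}$. These components are aspherical, and hence they are hypersurfaces.

Let $\tilde S$ be the preimage of $S$ in $\tilde M$. By the previous paragraph, each component of $\tilde M\setminus\tilde S$ has exactly two boundary components. The tree dual to $\tilde S$ is therefore a line, on which $\Gamma$ acts cocompactly. The kernel $\Lambda$ of this action has index at most two in every vertex stabilizer, so it is finitely generated.

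Choose one vertex in each of the finitely many orbits. In its stabilizer, take the subgroup $\Z^{n-1}$ corresponding to the cylindrical cover. Let $\Lambda_0$ be a characteristic subgroup of finite index in $\Lambda$ contained in all these subgroups, and let $\gamma\in\Gamma$ act by a nontrivial translation. Then $\Lambda_0\langle\gamma\rangle$ has finite index in $\Gamma$, and all its vertex stabilizers equal $\Lambda_0$. In the associated cover of $M$, each component of the preimage of $M\setminus S$ finitely covers $\T^{n-1}\times\R$, and so is itself such a cylinder.
\end{proof}

\section{Proof of Theorem \ref{Thm: sharp}}\label{Sec: sharp}

The construction follows the relative bordism method of \cite{CWY15,RW22}, with a transfer argument to produce the bordism. We use three classical results.
\begin{itemize}
\item[(S1)] A normal map from a compact manifold of dimension at least six to a finite connected complex can be made $3$-connected by surgeries in the interior \cite[Theorem 1.2]{Wal99}.
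\item[(S2)] Let $W$ be a compact connected cobordism of dimension at least six, which is a product along any side boundary. If $(W,\de_-W)$ is $2$-connected, then $W$ is built on $\de_-W$ with handles of index at least three \cite{Wal71}.
\item[(S3)] Surgeries of codimension at least three preserve the existence of a metric with positive scalar curvature, and change the metric only near the surgery spheres \cite{GL80b,SY79}. The trace of such a surgery on a closed manifold has a metric with positive scalar curvature that extends the given one and is a product near the boundary \cite{Gaj87}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thm: sharp}]
The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ is contained in Theorem \ref{Thm: main}. Assume (3). Then the fundamental group of some component of $S$ has finite index in $\Gamma$, and so has cohomological dimension $n\geq3$. That component has dimension at least three, whence $n\geq6$.

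Let $T_i$ be disjoint closed tubular neighborhoods of the components $S_i$, and let $X$ be the closure of $M\setminus\bigcup T_i$. By the codimension assumption, $\pi_1(X)=\Gamma$ and each pair $(T_i,\de T_i)$ is $2$-connected. Let $M_i\to M$ be the cover with group $\pi_1(S_i)$, and let $k_i$ be its number of sheets. Each $T_i$ lifts to $M_i$.

\medskip\noindent
{\bf Step 1. A bordism relation.} For a space $A$ over $M$, let $\mathcal B(A)$ be the bordism group of closed $n$-manifolds equipped with a map to $A$ and a stable isomorphism between their tangent bundle and the pullback of $TM$. The Pontryagin--Thom construction and Atiyah duality \cite{Ati61} identify $\mathcal B(M)$ with the stable cohomotopy ring $\pi^0_s(M_+)$. Its unit is $[M]$, and its product is the transverse fiber product. The degree $\mathcal B(M)\to\Z$ is restriction to a point. Its kernel is nilpotent, since the skeletal filtration is multiplicative and finite.

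If $k_i<\infty$, then the image of $\mathcal B(M_i)$ in $\mathcal B(M)$ is an ideal, and it contains the element $[M_i]$ of degree $k_i$. By (3), the sum of these ideals contains an element of degree one, which is invertible. So the sum contains $[M]$. We therefore find closed manifolds $V_i^0$ over $M_i$, empty when $k_i=\infty$, such that $M\sqcup\bigsqcup V_i^0$ is null-bordant over $M$.

\medskip\noindent
{\bf Step 2. The caps.} Set $V_i=T_i\sqcup V_i^0$, a manifold over $M_i$ with boundary $\de T_i$. When $k_i<\infty$, use (S1) to make $V_i\to M_i$ $3$-connected. Then $\pi_1(V_i)=\pi_1(\de T_i)$ and $\pi_2(V_i)=0$. Hence $(V_i,\de V_i)$ is $2$-connected for every $i$, whether or not $k_i$ is finite.

By (S2), read upside down, $V_i$ is built from the empty set with handles of index at most $n-3$. Start with torpedo metrics on the $0$-handles and apply (S3). We see that $V=\bigsqcup V_i$ has a metric with positive scalar curvature that is a product near the boundary.

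\medskip\noindent
{\bf Step 3. Passing to $X$.} The surgeries in Step 2 do not change the bordism class, so $X\cup_\de V$ bounds an $(n+1)$-manifold $W$ over $M$. By (S1) we may assume that $\pi_1(W)=\Gamma$ and $\pi_2(W)=0$. Then $(W,X)$ is $2$-connected.

View $W$ as a cobordism from $X$ to $V$ relative to their common boundary. By (S2), read upside down, $X$ is obtained from $V$ by adding spheres and performing interior surgeries of codimension at least three. By (S3), $X$ has a metric with positive scalar curvature that is a product near $\de X$. Attaching the cylinder $\de X\times[0,\infty)$ gives a complete metric on $M\setminus S$ with uniformly positive scalar curvature.
\end{proof}

\end{document}
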